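\documentclass[a4paper,12pt]{article}
\usepackage[a4paper, total={15cm, 23.7cm}]{geometry}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}_0}
\newcommand{\CC}{\mathcal{C}}

\begin{document}
\begin{sloppypar}

\title{Nodal solutions with exactly prescribed intersection numbers for coupled elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the radial solutions of
\[
-\Delta u_j+u_j=u_j^3+\beta\sum_{i\neq j}u_i^2u_j\ \mbox{ in }\Omega,\qquad u_j\in H^1_0(\Omega),\quad j=1,\dots,N,
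\]
where $\Omega\subset\R^n$, $n=2,3$, is a radial domain and $\beta\leq-1$. Such a solution carries $N^2$ nodal numbers, those of the functions $u_j$ and $u_i\pm u_j$. For bounded $\Omega$ we compute the topological degree of the set of solutions for every choice of these numbers. It is $\pm1$ if they satisfy an explicit ultrametric condition and $0$ otherwise. This gives solutions with all $N^2$ numbers prescribed exactly, also on unbounded domains. In particular we sharpen a theorem of Li and Wang: the groups of components may have arbitrary sizes, the intersection number inside a group may take any possible value, and the intersection numbers between groups are the least possible. A nonexistence theorem shows that the range $\beta\leq-1$ is sharp and that neither of our two conditions on the nodal data can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{An overview}
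The subject of this paper is the system
\begin{equation}\label{e:main}
\left\{
\begin{array}{l}
-\Delta u_j+u_j=u_j^3+\beta\sum_{i\neq j}u_i^2u_j\quad\mbox{in }\Omega,\\[2pt]
u_j\in H^1_{0}(\Omega)\mbox{ radial},\qquad j=1,\dots,N.
\end{array}
\right.
\end{equation}
Here $\Omega=\{x\in\R^n: R_0<|x|<R_1\}$ with $n=2,3$ and $0\leq R_0<R_1\leq\infty$, and the origin is added to $\Omega$ when $R_0=0$. Solutions of (\ref{e:main}) give standing waves $e^{it}u_j(x)$ of the coupled Schr\"odinger equations that model mixtures of Bose--Einstein condensates. A negative $\beta$ means that different species repel each other. We call a solution \emph{non-trivial} if none of its components is identically zero. For a radial function $u=u(r)$, we write $n(u)$ for the number of its zeros in $(R_0,R_1)$.

The literature on this system since the work of Lin and Wei \cite{LinWei} is large, and we recall only what concerns nodal data. For $N=2$, $\beta\leq-1$ and $\Omega$ a ball, Wei and Weth \cite{WeiWeth} found positive solutions with any prescribed value $n(u_1-u_2)\geq1$. Bartsch, Dancer and Wang \cite{BDW} obtained global branches of such solutions in radial domains. For more components and strong repulsion, Terracini and Verzini \cite{TV} constructed positive radial solutions with many separated pulses. Solutions with prescribed $n(u_1),\dots,n(u_N)$ are due to Liu and Wang \cite{LiuWang} and to Li and Wang \cite{LiWang21}. For two equations, Quittner \cite{Quittner} proved a priori bounds in terms of the four numbers $n(u_1)$, $n(u_2)$, $n(u_1\pm u_2)$. Li, Miyagaki and Wang \cite{LMW} found global branches along which these four numbers are known exactly, in the unit ball of $\R^3$. They use the uniqueness and non-degeneracy of the scalar nodal solutions in that domain.

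For general $N$, the closest result is the main theorem of Li and Wang \cite[Theorem 1.2]{LiWang25}. Let $\Omega$ be bounded and $\beta\leq-1$. They split the components into groups of one and the same prime size, together with some single components, and assign a nodal number $P_b$ to each group and to each single component. By a $\mathbb{Z}_p$-index argument along the parabolic flow they obtain a sequence of solutions with these nodal numbers. Inside a group, $n(u_i-u_j)$ is located in an interval whose length grows geometrically along the sequence. Between two groups it is at most $P_b+P_{b'}+1$.

This leaves open which intersection numbers can actually be prescribed. Here is what our results say for three equations in the unit ball, with $(u_1,u_2,u_3)=(u,v,w)$.

\begin{theorem}\label{t:three}
Let $N=3$ and $\Omega=B_1$.
\begin{itemize}
\item[$(1).$] If $\beta\leq-1$, then for all integers $M\geq M'>P\geq0$ there is a solution of Problem (\ref{e:main}) with $u(0),v(0),w(0)>0$ and
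\[
n(u)=n(v)=n(w)=P,\quad n(u-v)=M,\quad n(u-w)=n(v-w)=M'.
\]
\item[$(2).$] If $\beta=-1$, then for every $L$ there is an $M_0$ such that each positive solution with $n(u-w),n(v-w)\leq L$ and $n(u-v)\geq M_0$ satisfies $n(u-w)=n(v-w)$.
\end{itemize}
\end{theorem}

Sequences of positive solutions as in \cite[Theorem 1.1]{LiWang25} are obtained by taking $P=0$ and either $M'=1$ or $M'=M$.

\subsection{Main results and main tools}
Let $P_1,\dots,P_N$ and $K_{ij}=K_{ji}$ ($i\neq j$) be non-negative integers. We impose two conditions:
\begin{itemize}
\item[(K1)] $K_{ij}\geq1$ if and only if $P_i=P_j$;
\item[(K2)] $K_{ik}\geq\min\{K_{ij},K_{jk}\}$ for all distinct $i,j,k$.
\end{itemize}
They describe groups within groups. The components with equal nodal numbers form the largest groups, these are split repeatedly in an arbitrary way, and $K_{ij}$ is the number of levels at which $i$ and $j$ are still together.

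\begin{theorem}\label{t:existence}
Let $\beta\leq-1$ and let $\Omega$ be bounded or unbounded. If {\rm(K1)} and {\rm(K2)} hold, then Problem (\ref{e:main}) has a solution whose components are all positive just to the right of $R_0$ and which satisfies, for all $i\neq j$,
\begin{itemize}
\item[$(1).$] (Nodes of the components) $n(u_j)=P_j$;
\item[$(2).$] (Nodes of the differences) $n(u_i-u_j)=\max\{P_i,P_j\}+K_{ij}$;
\item[$(3).$] (Nodes of the sums) $n(u_i+u_j)=\max\{P_i,P_j\}$.
\end{itemize}
\end{theorem}

The following special case has the form of \cite[Theorem 1.2]{LiWang25}.

\begin{corollary}\label{c:groups}
Let $\beta\leq-1$. Split $\{1,\dots,N\}$ into groups $G_1,\dots,G_B$ of arbitrary sizes, and fix integers $M_b>P_b\geq0$ for $b=1,\dots,B$. Then Problem (\ref{e:main}) has a solution, with all components positive just to the right of $R_0$, such that for $i\in G_b$, $j\in G_{b'}$ and $i\neq j$,
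\[
n(u_i)=P_b,\qquad
n(u_i-u_j)=\begin{cases}
M_b&\mbox{if }b=b',\\
P_b+1&\mbox{if }b\neq b'\mbox{ and }P_b=P_{b'},\\
\max\{P_b,P_{b'}\}&\mbox{if }P_b\neq P_{b'}.
\end{cases}
\]
\end{corollary}

By the next result, for solutions with this normalization of signs the condition $M_b>P_b$ is necessary, and the values between groups cannot be lowered.

\begin{theorem}\label{t:lower}
Let $\beta\leq-1$, let $U$ be a non-trivial solution of Problem (\ref{e:main}) and let $i\neq j$. Then $u_i\not\equiv\pm u_j$, and
\begin{itemize}
\item[$(1).$] $n(u_i\pm u_j)\geq\max\{n(u_i),n(u_j)\}$;
\item[$(2).$] $n(u_i-u_j)\geq n(u_i)+1$ if $n(u_i)=n(u_j)$ and $u_iu_j>0$ just to the right of $R_0$.
\end{itemize}
\end{theorem}

\begin{remark}
1). Corollary \ref{c:groups} follows from Theorem \ref{t:existence} by taking $K_{ij}=M_b-P_b$, $1$ and $0$ in the three cases. It contains \cite[Theorem 1.2]{LiWang25}: use groups of sizes $p$ and $1$, and pick any $M_b$ in the interval stated there.\\
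2). Theorem \ref{t:lower} refines the argument of \cite[Theorem 1.3]{LiWang25}, where the bound for nodal solutions is the integer part of $\frac12(\min\{n(u_i),n(u_j)\}-1)$.\\
3). For $N=2$, Theorem \ref{t:existence} was known when $P_1=P_2=0$ \cite{WeiWeth,BDW} and when $\Omega$ is the unit ball of $\R^3$ \cite{LMW}.
\end{remark}

Theorem \ref{t:existence} comes from a count of the solutions with arbitrary nodal data. Let $\Omega$ be bounded. For $a\in\R^N$, let $U_a$ be the radial solution of the differential equations in (\ref{e:main}) with
\begin{equation}\label{e:initial}
\begin{aligned}
U_a(0)&=a,& U_a'(0)&=0&&\mbox{if }R_0=0,\\
U_a(R_0)&=0,& U_a'(R_0)&=a&&\mbox{if }R_0>0.
\end{aligned}
\end{equation}
Let $D_N$ be the open set of those $a$ for which $U_a$ exists on $[R_0,R_1]$. The shooting map $S_N(a)=U_a(R_1)$ is continuous on $D_N$. With $e_1,\dots,e_N$ the standard basis of $\R^N$, put
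\[
\Phi_N=\{e_i\}_{i}\cup\{e_i\pm e_j\}_{i<j},\qquad \CC_N=\{a\in\R^N: a_1>\dots>a_N>0\}.
\]
We call the elements of $\Phi_N$ roots. By Theorem \ref{t:lower}, for $\beta\leq-1$ every non-trivial solution equals $U_a$ with $a\in\CC_N$, after its components are permuted and their signs changed. For $\nu\in\NN^{\Phi_N}$ let
\[
Z_N(\nu)=\{a\in\CC_N\cap D_N: S_N(a)=0,\ n(\alpha\cdot U_a)=\nu_\alpha\mbox{ for all }\alpha\in\Phi_N\}.
\]
We will see that this set is compact and is open in $S_N^{-1}(0)$. Let $d_N(\nu)$ be the Brouwer degree of $S_N$, over the value $0$, on a small neighbourhood of it.

\begin{definition}\label{d:nested}
A vector $\nu\in\NN^{\Phi_N}$ is \emph{nested} if there are integers $P_1\geq\dots\geq P_N\geq0$ and $K_1,\dots,K_{N-1}\geq0$, with $K_l\geq1$ exactly when $P_l=P_{l+1}$, such that
\[
\nu_{e_i}=P_i,\qquad \nu_{e_i+e_j}=P_i,\qquad \nu_{e_i-e_j}=P_i+\min_{i\leq l<j}K_l\qquad(i<j).
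\]
In that case we set
\[
\varepsilon_N(\nu)=\prod_{j=1}^N(-1)^{P_j+1}\prod_{l:\,K_l\geq1}(-1)^{K_l-1}.
\]
For every other $\nu$ we set $\varepsilon_N(\nu)=0$.
\end{definition}

\begin{theorem}\label{t:degree}
Let $\beta\leq-1$ and let $\Omega$ be bounded. Then $d_N(\nu)=\varepsilon_N(\nu)$ for every $\nu\in\NN^{\Phi_N}$.
\end{theorem}

So the data in Theorem \ref{t:existence} are exactly those of non-zero degree. One might still hope to prescribe large intersection numbers without (K1) or (K2), or for some $\beta>-1$. Our last result rules this out.

\begin{theorem}\label{t:nonexistence}
Let $\Omega$ be bounded, $N\geq2$, $\beta\geq-1$ and $L\geq0$. There is an $M_0$ with the following property. If a non-trivial solution $U$ of Problem (\ref{e:main}) satisfies
\begin{equation}\label{e:others}
n(\alpha\cdot U)\leq L\quad\mbox{for all }\alpha\in\Phi_N\setminus\{e_1+e_2,\,e_1-e_2\}
\end{equation}
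and $M_0\leq n(u_1-u_2)<\infty$, then
\begin{itemize}
\item[$(1).$] $\beta=-1$;
\item[$(2).$] $n(u_1)=n(u_2)=n(u_1+u_2)$;
\item[$(3).$] $n(u_1-u_k)=n(u_2-u_k)$ and $n(u_1+u_k)=n(u_2+u_k)$ for all $k\geq3$.
\end{itemize}
\end{theorem}

\begin{remark}
1). By Assertion (1), Theorem \ref{t:existence} fails for every $\beta>-1$. At $\beta=-1$ it fails without (K1): take $N=2$, $P_1\neq P_2$ and $K_{12}$ large. It also fails without (K2): take $N=3$, all $P_j=0$, $K_{13}=1$, $K_{23}=2$ and $K_{12}$ large.\\
2). Theorem \ref{t:three} follows from Theorem \ref{t:existence}, with $K_{12}=M-P$ and $K_{13}=K_{23}=M'-P$, and from Theorem \ref{t:nonexistence}.\\
3). A class of degree zero may still contain solutions whose indices cancel. Beyond Theorems \ref{t:lower} and \ref{t:nonexistence}, we do not decide which of these classes are empty for given $\beta$ and $\Omega$.
\end{remark}

Our main tool is the degree of the shooting map, which has been used for other elliptic systems, for instance in \cite{CLi}. Sorting solutions by the crossings of their graphs is in the spirit of the braid classes of Ghrist, van den Berg and Vandervorst \cite{GVV}, although we use none of their results. The new point is to move the boundary value away from zero. This produces a linear recursion for the degrees in which neither $\beta$ nor $\Omega$ appears.

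\subsection{The idea and the organization of this paper}
\begin{itemize}
\item[$(1).$] Section \ref{s:setting} treats the initial value problem. We prove Theorem \ref{t:lower}, and an a priori estimate in terms of the nodal numbers that allows non-zero values at $R_1$.
\item[$(2).$] Theorems \ref{t:existence} and \ref{t:degree} are proved in Section \ref{s:proof}. The recursion is derived in Subsection \ref{ss:recursion} and solved in Subsection \ref{ss:bounded}, by means of a combinatorial identity which is verified in the Appendix. Subsection \ref{ss:unbounded} deals with unbounded domains.
\item[$(3).$] Section \ref{s:non} contains the proof of Theorem \ref{t:nonexistence}. For $\beta=-1$ a blow-up analysis shows that two components which cross very often are close to each other everywhere, relative to the size of the solution.
\end{itemize}

\noindent{\bf Notations.} We write $\NN=\{0,1,2,\dots\}$ and $U=(u_1,\dots,u_N)$. The Euclidean norm is $|\cdot|$ and the $L^p$-norm is $|\cdot|_p$. A double zero of $u$ is a point where $u=u'=0$. The constants $C$ may change from line to line.

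\section{The shooting settings}\label{s:setting}
\subsection{Basic settings and results}
Let $F(U)=\frac14\sum_ju_j^4+\frac\beta2\sum_{i<j}u_i^2u_j^2$. Solutions of Problem (\ref{e:main}) are classical, tend to zero at infinity if $\Omega$ is unbounded, and satisfy
\begin{equation}\label{e:ode}
U''+\frac{n-1}{r}U'-U+\nabla F(U)=0.
\end{equation}
For any solution of (\ref{e:ode}), the energy and the Pohozaev function
\[
H=\frac12|U'|^2-\frac12|U|^2+F(U),\qquad \Pi=r^nH+\frac n4r^{n-1}U\cdot U'
\]
have the derivatives
\begin{equation}\label{e:HP}
H'=-\frac{n-1}{r}|U'|^2,\qquad \Pi'=r^{n-1}\Big(\frac{4-n}{4}|U'|^2-\frac n4|U|^2\Big).
\end{equation}
Under (\ref{e:initial}) we have $\Pi(R_0)\geq0$. If $R_1<\infty$ and $U(R_1)=0$, then $H\geq H(R_1)\geq0$.

For each root $\alpha$, the function $\alpha\cdot U$ solves the linear equation
\begin{equation}\label{e:linear}
-\Delta\varphi=q_\alpha(U)\varphi,
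\end{equation}
where
\begin{align*}
q_{e_j}(U)&=(1-\beta)u_j^2+\beta|U|^2-1,\\
q_{e_i\pm e_j}(U)&=(1-\beta)(u_i^2\mp u_iu_j+u_j^2)+\beta|U|^2-1.
\end{align*}
Hence $\alpha\cdot U$ either vanishes identically or has no double zero. In the second case, for a solution of Problem (\ref{e:main}), $n(\alpha\cdot U)$ is finite also on unbounded domains, because $q_\alpha(U)<0$ for large $r$.

Let $\Omega$ be bounded and $a\in D_N$. Denote by $\varphi_{\alpha,a}$ the radial solution of (\ref{e:linear}) with $U=U_a$ and with the initial conditions (\ref{e:initial}), in which $a$ is replaced by the number $1$. Put $\nu_\alpha(a)=n(\varphi_{\alpha,a})$. Then
\begin{equation}\label{e:factor}
\alpha\cdot U_a=(\alpha\cdot a)\,\varphi_{\alpha,a}.
\end{equation}
So $\nu_\alpha(a)=n(\alpha\cdot U_a)$ if $\alpha\cdot a\neq0$, but $\nu_\alpha(a)$ is also finite when $\alpha\cdot a=0$.

\begin{lemma}\label{l:zeros}
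Let $a\in D_N$ and $\alpha\in\Phi_N$.
\begin{itemize}
\item[$(1).$] If $\varphi_{\alpha,a}(R_1)\neq0$, its sign is $(-1)^{\nu_\alpha(a)}$. Otherwise $-\varphi_{\alpha,a}'(R_1)$ has this sign.
\item[$(2).$] For $\tilde a$ close to $a$ we have $\nu_\alpha(\tilde a)-\nu_\alpha(a)\in\{0,1\}$. The difference is $0$ if $\varphi_{\alpha,a}(R_1)\neq0$, and also if $\varphi_{\alpha,\tilde a}(R_1)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $\varphi_{\alpha,a}$ is positive just to the right of $R_0$ and has no double zero. This gives (1). It depends continuously on $a$ in $C^1[R_0,R_1]$. Under a small change of $a$, the interior zeros therefore persist and no new zero appears near $R_0$. Near $R_1$, the point $R_1$ included, there is at most one zero, and there is none if $\varphi_{\alpha,a}(R_1)\neq0$. This gives (2).
\end{proof}

\subsection{Nodal properties}
\begin{lemma}\label{l:top}
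Let $\beta\leq-1$ and let $U$ solve Problem (\ref{e:main}) with $u_j\not\equiv0$. Then every nodal domain of $u_j$ contains a point at which $u_j^2\geq1+\sum_{i\neq j}u_i^2$.
\end{lemma}
\begin{proof}
At a maximum point of $|u_j|$ in the nodal domain,
\[
0\leq-\frac{\Delta u_j}{u_j}=u_j^2-1+\beta\sum_{i\neq j}u_i^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
At the points that Lemma \ref{l:top} provides for $u_i$, both $u_i+u_j$ and $u_i-u_j$ have the sign of $u_i$. So they are not identically zero and change sign at least $n(u_i)$ times. Exchanging $i$ and $j$ gives (1).

If (2) failed, $u_i-u_j$ would have exactly $n(u_i)+1$ nodal domains. Each of them would contain one of the points for $u_i$ and one of the points for $u_j$. In the first nodal domain, $u_i-u_j$ would then have the initial sign of $u_i$ and also that of $-u_j$. These signs are opposite, a contradiction.
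\end{proof}

\subsection{A priori estimates}
In this subsection $\beta\in\R$ is arbitrary. For two equations and zero boundary values, estimates of this kind were derived from Liouville theorems in \cite{BDW,Quittner,LMW}. We argue directly.

\begin{lemma}\label{l:local}
Let $U$ solve (\ref{e:ode}) on $J=(r-\ell,r+\ell)$, where $0<\ell\leq\min\{1,r/2\}$, and suppose that no component vanishes in $J$. Assume that $|u_i|>|u_k|$ in $J$ for all $i\in T$ and $k\notin T$, where either $T$ consists of one index, or $T=\{1,2\}$ and $\beta>-1$. Then
\[
\ell|U(r)|+\ell^2|U'(r)|\leq C(N,\beta).
\]
\end{lemma}
\begin{proof}
For $|t|<1$ put $v_j(t)=\ell|u_j(r+\ell t)|$, $\omega(t)=(1+\ell t/r)^{n-1}$ and $\mathcal Lv=\omega^{-1}(\omega v')'$. The functions $\omega$, $1/\omega$ and $\omega'$ are bounded by absolute constants, and
\[
-\mathcal Lv_j+\ell^2v_j=v_j^3+\beta v_j\sum_{i\neq j}v_i^2.
\]
Fix $\zeta\in C_c^\infty(-1,1)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $[-\frac12,\frac12]$. Let $s=\sum_{i\in T}v_i$. There is a $\kappa=\kappa(\beta)>0$ such that
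\begin{equation}\label{e:s}
\kappa s^3\leq-\mathcal Ls+s+\max\{-\beta,0\}\sum_{i\in T,\,k\notin T}v_iv_k^2.
\end{equation}
For one index this is clear. For $T=\{1,2\}$ it follows from
\[
v_1^3+v_2^3+\beta v_1v_2s=s\big((v_1-v_2)^2+(1+\beta)v_1v_2\big).
\]

Suppose that $\beta<0$, and let $i\in T$, $k\notin T$. The positive function $z=1-v_k/v_i$ satisfies
\[
-(\omega v_i^2z')'=(1-\beta)\,\omega v_iv_k(v_i^2-v_k^2)\geq\omega v_i^3v_kz.
\]
Multiply by $\phi^2/z$ with $\phi=\zeta^3$ and integrate by parts. We get
\[
\int\omega v_i^3v_k\zeta^6\leq\int\omega v_i^2\Big(2\phi\phi'\frac{z'}{z}-\phi^2\frac{z'^2}{z^2}\Big)\leq\int\omega v_i^2\phi'^2\leq C\int s^2\zeta^4.
\]
Moreover $v_iv_k^2\leq1+v_i^3v_k$, since $v_k<v_i$.

Now multiply (\ref{e:s}) by $\omega\zeta^6$ and integrate by parts twice. For either sign of $\beta$, the quantity $X=\int s^3\zeta^6$ satisfies
\[
X\leq C\Big(1+\int s\zeta^4+\int s^2\zeta^4\Big)\leq C\big(1+X^{1/3}+X^{2/3}\big).
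\]
Thus $X\leq C$. As $v_j\leq s$ for all $j$, both $v_j$ and $(\omega v_j')'$ are bounded in $L^1(-\frac12,\frac12)$. This bounds $v_j(0)$ and $v_j'(0)$.
\end{proof}

\begin{remark}\label{r:order}
Suppose that no $\alpha\cdot U$ with $\alpha\neq e_1\pm e_2$ vanishes in an interval. There, the order of $|u_i|$ and $|u_j|$ is strict and constant for each pair $\{i,j\}\neq\{1,2\}$. So either $|u_1|$ and $|u_2|$ both exceed all the remaining $|u_k|$ on the whole interval, or a single $|u_i|$ exceeds all the others on the whole interval.
\end{remark}

\begin{lemma}\label{l:compact}
Let $\Omega$ be bounded, $a_m\in D_N$ and $U_m=U_{a_m}$. Suppose that the sequences $U_m(R_1)$ and $U_m'(R_1)$ are bounded, and that $U_m(r)$ is bounded for almost every $r$. Then $U_m$ is bounded in $C^1[R_0,R_1]$. In particular a subsequence of $a_m$ converges to a point of $D_N$.
\end{lemma}
\begin{proof}
Integrating the formula for $\Pi'$ and using $\Pi(R_0)\geq0$ and $n<4$, we obtain $|\nabla U_m|_2^2\leq C+C|U_m|_2^2$. Suppose that $|U_m|_2\to\infty$ along a subsequence. Then $U_m/|U_m|_2$ is bounded in $H^1$, so a further subsequence converges in $L^2$ to a function of norm one. But it converges to zero almost everywhere.

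Hence $U_m$ is bounded in $H^1\subset L^6$, and $\Delta U_m$ is bounded in $L^2$. The boundary values are bounded constants, so $U_m$ is bounded in $H^2\subset L^\infty$. The $C^1$-bound follows from (\ref{e:ode}).
\end{proof}

\begin{proposition}\label{p:apriori}
Let $\Omega$ be bounded, $a_m\in D_N$ and $U_m=U_{a_m}$. Assume that $n(\alpha\cdot U_m)\leq L$ for all $\alpha\in\Phi_N$ and all $m$. If $\beta>-1$, the roots $e_1\pm e_2$ may be left out of this assumption. Then
\begin{itemize}
\item[$(1).$] the energies $H_m(R_1)$ are bounded from above;
\item[$(2).$] if $U_m(R_1)$ is bounded, the conclusions of Lemma \ref{l:compact} hold.
\end{itemize}
\end{proposition}
\begin{proof}
It suffices to prove the bounds along a subsequence of any given subsequence. The functions $\alpha\cdot U_m$ in the assumption have at most $N^2L$ zeros altogether, and we may suppose that these zeros converge. Let $r\in(R_0,R_1)$ be different from their limits. For large $m$, Lemma \ref{l:local} applies on a fixed interval around $r$; if two roots were left out, use Remark \ref{r:order}. So $U_m(r)$ and $U_m'(r)$ are bounded. Since $H_m(R_1)\leq H_m(r)$, we get (1). If $U_m(R_1)$ is bounded, (1) bounds $U_m'(R_1)$, and Lemma \ref{l:compact} applies.
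\end{proof}

\section{Proof of Theorems \ref{t:existence} and \ref{t:degree}}\label{s:proof}
\subsection{Outline of the proof}
In this section $\beta\leq-1$, and $\Omega$ is bounded except in Subsection \ref{ss:unbounded}. We fix a nodal vector $\mu$ and count in two ways the solutions with this nodal vector and with $U(R_1)=x$.
\begin{itemize}
\item[$(1).$] The degree does not change while $x$ moves in a chamber of the hyperplanes $\alpha\cdot x=0$. For suitable large $x$ there is no solution, so the degree is zero.
\item[$(2).$] For small $x$ the solutions are close to solutions of Problem (\ref{e:main}), some of whose components may vanish. So the same degree is a sum of numbers $d_k(\nu)$ with $k\leq N$.
\end{itemize}
The resulting equations determine all the $d_N(\nu)$.

\subsection{Basic working sets}
\begin{lemma}\label{l:Z}
The set $Z_N(\nu)$ is compact and is open in $S_N^{-1}(0)$.
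\end{lemma}
\begin{proof}
At points of $\CC_N\cap S_N^{-1}(0)$ all $\varphi_{\alpha,a}(R_1)$ vanish. By Lemma \ref{l:zeros}(2), each $\nu_\alpha(\cdot)$ is locally constant on that set, which gives the openness. Let $a_m\in Z_N(\nu)$. By Proposition \ref{p:apriori}, a subsequence converges to some $a\in\overline{\CC_N}\cap D_N$ with $S_N(a)=0$. By Lemma \ref{l:top}, every component of $U_{a_m}$, and hence of $U_a$, has supremum norm at least one. Theorem \ref{t:lower} and (\ref{e:factor}) now give $a\in\CC_N$, and so $a\in Z_N(\nu)$.
\end{proof}

Thus $d_N(\nu)$ is well defined. For $\mu\in\NN^{\Phi_N}$ let
\[
\Gamma_\mu=\{x\in\R^N:(-1)^{\mu_\alpha}\,\alpha\cdot x>0\mbox{ for all }\alpha\in\Phi_N\}.
\]
We call $\mu$ \emph{admissible} if $\Gamma_\mu\neq\emptyset$. In that case $\Gamma_\mu$ is the image of $\CC_N$ under a signed permutation.

\begin{lemma}\label{l:admissible}
If $\nu$ is not admissible, then $d_N(\nu)=\varepsilon_N(\nu)=0$.
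\end{lemma}
\begin{proof}
If $a\in Z_N(\nu)$, then $-U_a'(R_1)\in\Gamma_\nu$ by Lemma \ref{l:zeros}(1). If $\nu$ is nested, define $y_N=1$ and $y_l=y_{l+1}+(-\delta)^{K_l}$ with a small $\delta>0$. Then all $y_j$ are positive, and for $i<j$ the sign of $y_i-y_j$ is $(-1)^K$ with $K=\min_{i\leq l<j}K_l$. In particular $y_i>y_j$ if $P_i>P_j$. Hence the point with coordinates $(-1)^{P_j}y_j$ lies in $\Gamma_\nu$.
\end{proof}

For $0\leq k\leq N$ we regard $\Phi_k$ as a subset of $\Phi_N$. For $\nu\in\NN^{\Phi_k}$ and $\mu\in\NN^{\Phi_N}$ we write $\nu\prec\mu$ if
\begin{itemize}
\item $\mu_\alpha-\nu_\alpha\in\{0,1\}$ for $\alpha\in\Phi_k$;
\item $\mu_{e_i\pm e_j}-\nu_{e_i}\in\{0,1\}$ for $i\leq k<j$;
\item $\mu_\alpha=0$ for the \emph{tail roots}, that is, the roots that involve only indices larger than $k$.
\end{itemize}
For $k=0$ there is a single, empty, vector $\nu$, and we put $Z_0(\nu)=\R^0$ and $d_0(\nu)=\varepsilon_0(\nu)=1$.

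\subsection{A recursion for the degrees}\label{ss:recursion}
\begin{proposition}\label{p:recursion}
For every $N\geq1$ and every admissible $\mu\in\NN^{\Phi_N}$,
\begin{equation}\label{e:recursion}
\sum_{k=0}^N\ \sum_{\nu\in\NN^{\Phi_k},\ \nu\prec\mu}d_k(\nu)=0.
\end{equation}
\end{proposition}
\begin{proof}
Write $S=S_N$ and
\[
O=\{a\in\CC_N\cap D_N: S(a)\in\Gamma_\mu,\ \nu_\alpha(a)=\mu_\alpha\mbox{ for all }\alpha\in\Phi_N\}.
\]
If $S(a)\in\Gamma_\mu$, then (\ref{e:factor}) shows that $\alpha\cdot a\neq0$ and $\varphi_{\alpha,a}(R_1)\neq0$ for all $\alpha$. Every $\nu_\alpha(\cdot)$ is then constant near $a$. In particular $O$ is open.

\smallskip
\noindent{\bf Step 1. We have $\deg(S,O,x)=0$ for all $x\in\Gamma_\mu$.}
Let $a_m\in O$ and $S(a_m)\to x\in\Gamma_\mu$. By Proposition \ref{p:apriori}(2), a subsequence converges to some $a\in\overline{\CC_N}\cap D_N$ with $S(a)=x$. By the preceding observation, $a\in O$. So $S:O\to\Gamma_\mu$ is proper. Since $\Gamma_\mu$ is convex, $\deg(S,O,x)$ is defined and is independent of $x\in\Gamma_\mu$.

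By Proposition \ref{p:apriori}(1), the function $F(x)-\frac12|x|^2$ is bounded from above on $S(O)$. It is not bounded from above on the cone $\Gamma_\mu$, because $\overline{\Gamma_\mu}$ contains one of the vectors $\pm e_i$ and $F(\pm e_i)=\frac14$. Hence some point of $\Gamma_\mu$ has no preimage in $O$, and the degree is zero.

\smallskip
\noindent{\bf Step 2. The preimages of small $x$.}
Consider a point $a=(a',0)$ with $a'\in Z_k(\nu)$, so that $U_a=(U_{a'},0)$. The formulas for $q_\alpha$ give
\begin{equation}\label{e:semi}
\nu_\alpha(a)=\nu_\alpha\ \ (\alpha\in\Phi_k),\qquad \nu_{e_i\pm e_j}(a)=\nu_{e_i}\ \ (i\leq k<j).
\end{equation}
For a tail root $\alpha$ we have $q_\alpha(U_a)=\beta|U_a|^2-1<0$, and therefore
\begin{equation}\label{e:tail}
\varphi_{\alpha,a}>0\quad\mbox{on }(R_0,R_1].
\end{equation}

Now let $a_m\in O$ and $S(a_m)\to0$. A subsequence converges to some $a\in\overline{\CC_N}\cap D_N$ with $S(a)=0$. Write $a=(a',0)$, where $a'\in\R^k$ has positive entries. Then $U_{a'}$ is a non-trivial solution of the system of $k$ equations. By Theorem \ref{t:lower} the entries of $a'$ are distinct, so $a'\in Z_k(\nu)$ for some $\nu$. From (\ref{e:semi}), (\ref{e:tail}) and Lemma \ref{l:zeros}(2) we get $\nu\prec\mu$.

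Consequently, for small $x\in\Gamma_\mu$, the set $O\cap S^{-1}(x)$ lies in any given neighbourhood of the union of the sets $Z_k(\nu)\times\{0\}$ with $\nu\prec\mu$. These are finitely many disjoint compact sets.

\smallskip
\noindent{\bf Step 3. The local contributions.}
Around each non-empty one of these sets choose a bounded open neighbourhood $V=V'\times V''$. Here $V'\subset\R^k$ is a neighbourhood that defines $d_k(\nu)$, and $V''$ is a ball around $0$ in $\R^{N-k}$. We take the sets $V$ so small that their closures are disjoint subsets of $D_N$, and that for all $a\in\overline V$:
\begin{itemize}
\item (\ref{e:tail}) holds for the tail roots;
\item for the other roots, $\alpha\cdot a>0$ and $\nu_\alpha(a)$ exceeds the value in (\ref{e:semi}) by $0$ or $1$.
\end{itemize}

We claim that every $a\in V$ with $x=S(a)\in\Gamma_\mu$ belongs to $O$. For a tail root, $\nu_\alpha(a)=0=\mu_\alpha$ and $\alpha\cdot x>0$, so $\alpha\cdot a>0$ by (\ref{e:factor}) and (\ref{e:tail}). Thus $a\in\CC_N$. For any other root, $\nu_\alpha(a)$ and $\mu_\alpha$ lie in the same pair of consecutive integers. They have the same parity, since both $(-1)^{\nu_\alpha(a)}$ and $(-1)^{\mu_\alpha}$ equal the sign of $\alpha\cdot x$. So they are equal, and the claim follows.

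By Steps 1 and 2 and the claim, $\sum_V\deg(S,V,x)=0$ for small $x\in\Gamma_\mu$. It remains to show that $\deg(S,V,0)$ is defined and equals $d_k(\nu)$. Let $S^{(1)}$ denote the first $k$ coordinates of $S$. For $a=(a',a'')\in\overline V$ and $\theta\in[0,1]$ consider
\[
\Big(S^{(1)}(a',\theta a''),\ \big(a_j\,[\theta\varphi_{e_j,a}(R_1)+1-\theta]\big)_{j>k}\Big).
\]
This homotopy joins $S_k\times\mathrm{id}$ to $S$. By (\ref{e:tail}) it vanishes only if $a''=0$ and $S_k(a')=0$, so it has no zero on $\partial V$. The product formula gives $\deg(S,V,0)=d_k(\nu)$.
\end{proof}

\subsection{The case of bounded domains}\label{ss:bounded}
\begin{proof}[Proof of Theorem \ref{t:degree}]
In the Appendix we show that for every $N\geq1$ and every admissible $\mu\in\NN^{\Phi_N}$,
\begin{equation}\label{e:identity}
\sum_{k=0}^N\ \sum_{\nu\in\NN^{\Phi_k},\ \nu\prec\mu}\varepsilon_k(\nu)=0.
\end{equation}
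We prove $d_N(\mu)=\varepsilon_N(\mu)$ by induction on $N$ and, for fixed $N$, on $\sum_\alpha\mu_\alpha$. For $N=0$ it holds by definition. If $\mu$ is not admissible, it holds by Lemma \ref{l:admissible}. If $\mu$ is admissible, compare (\ref{e:recursion}) with (\ref{e:identity}). Both contain the term with $k=N$ and $\nu=\mu$. Every other term has $k<N$ or $\sum\nu_\alpha<\sum\mu_\alpha$, and these terms agree by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:existence} for bounded $\Omega$]
For $t\geq1$, write $i\sim_tj$ if $i=j$ or $K_{ij}\geq t$. By (K2) this is an equivalence relation, and $\sim_{t+1}$ refines $\sim_t$. By (K1) the classes of $\sim_1$ are the level sets of $j\mapsto P_j$. So we can renumber the components in such a way that $P_1\geq\dots\geq P_N$ and every class of every $\sim_t$ is an interval. Then $K_{ij}=\min_{i\leq l<j}K_{l,l+1}$ for $i<j$, and the numbers in Assertions (1)--(3) form a nested vector $\nu$. By Theorem \ref{t:degree}, $d_N(\nu)=\pm1$. Hence $Z_N(\nu)\neq\emptyset$.
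\end{proof}

\subsection{The case of unbounded domains}\label{ss:unbounded}
Let $R_1=\infty$. For large $m$, let $U_m$ be a solution in $\Omega\cap B_m$ with the required properties. We may assume that the zeros of all the $\alpha\cdot U_m$ converge in $[R_0,\infty]$. Fix $R_2>R_0+2$ larger than all the finite limits.

By Lemma \ref{l:local}, $U_m(r)$ and $U_m'(r)$ are bounded for all but finitely many $r$. For $r\geq R_2+1$ their upper limits are bounded independently of $r$. Apply Lemma \ref{l:compact} on each bounded part of $\Omega$. Along a subsequence, $U_m$ converges in $C^1_{\rm loc}[R_0,\infty)$ to a solution $U$ of (\ref{e:ode}). Both $U$ and $U'$ are bounded, $H\geq0$, and no $\alpha\cdot U$ changes sign in $[R_2,\infty)$.

\begin{claim}
$U(r)\to0$ as $r\to\infty$.
\end{claim}
\begin{proof}
For this proof we permute the components and change their signs so that $u_1\geq u_j\geq0$ on $[R_2,\infty)$. For $j\geq2$ we then have $\Delta u_j\geq u_j$. Since $u_j$ is bounded, comparison with $Ce^{-r/2}+\eta e^{r/2}$, $\eta\downarrow0$, shows that $u_j\to0$.

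Suppose that $u_1\not\to0$. Then $u_1>0$ on $(R_2,\infty)$, and for $j\geq2$,
\[
\big(r^{n-1}u_1^2(u_j/u_1)'\big)'=(1-\beta)r^{n-1}u_1u_j(u_1^2-u_j^2)\geq0.
\]
So $u_j/u_1$ is eventually monotone. It tends to zero along a sequence, and hence it tends to zero. By Harnack's inequality for (\ref{e:linear}), also $|u_j'|\leq Cu_j=o(u_1)$. At a critical point of $u_1$ we thus have, as $r\to\infty$,
\[
0\leq H=u_1^2\Big(\frac14u_1^2-\frac12+o(1)\Big),\qquad\mbox{so that}\quad u_1''=u_1\big(1-u_1^2+o(1)\big)<0.
\]
All distant critical points are strict maxima, so $u_1$ is eventually monotone. Its limit is positive, and the equation forces $u_1\to1$ and $U'\to0$. Then $H\to-\frac14$, a contradiction.
\end{proof}

Fix $\delta\in(0,1)$ such that $q_\alpha(x)\leq-\frac12$ for all $\alpha$ whenever $|x|\leq\delta$. Any solution of (\ref{e:ode}) satisfies $\Delta|U|^2\geq|U|^2$ where $|U|\leq\delta$. Choose $R_3>R_2$ such that the limit $U$ satisfies $|U|<\delta$ on $[R_3,\infty)$.

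\begin{claim}
For large $m$, $|U_m|<\delta$ on $[R_3,m]$.
\end{claim}
\begin{proof}
Otherwise, along a subsequence, there is a first $s_m>R_3$ with $|U_m(s_m)|=\delta$, and $s_m\to\infty$. By comparison,
\[
|U_m(r)|^2\leq e^{-(r-R_3)/2}+e^{-(s_m-r)/2}\quad\mbox{on }[R_3,s_m].
\]
Together with (\ref{e:ode}) this gives $|U_m|^2+|U_m'|^2\leq Ce^{-s_m/4}$ at $s_m/2$. Hence $H_m(s_m/2)\leq Ce^{-s_m/4}$. On the other hand $H_m(s_m)\geq0$, so (\ref{e:HP}) and the Cauchy--Schwarz inequality give
\[
H_m(s_m/2)\geq\frac1{s_m}\int_{s_m/2}^{s_m}|U_m'|^2\,dr\geq\frac{\delta^2}{2s_m^2}.
\]
The two bounds are incompatible for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:existence} for unbounded $\Omega$]
By comparison and (\ref{e:ode}), $U$ and $U'$ decay exponentially, so $U$ solves Problem (\ref{e:main}). By Lemma \ref{l:top}, each component of $U_m$ reaches modulus one, and by the last claim it does so in $[R_0,R_3]$. Hence $U$ is non-trivial. By Theorem \ref{t:lower}, no $\alpha\cdot U$ has a double zero. Since $q_\alpha<0$ beyond $R_3$, the maximum principle shows that $\alpha\cdot U_m$ has no zero in $[R_3,m)$ and that $\alpha\cdot U$ has none in $[R_3,\infty)$. The convergence in $C^1[R_0,R_3]$ now shows that $U$ has the same nodal numbers and the same initial signs as $U_m$.
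\end{proof}

\section{Proof of Theorem \ref{t:nonexistence}}\label{s:non}
If $\beta>-1$, Proposition \ref{p:apriori} bounds all solutions satisfying (\ref{e:others}) in $L^\infty$. Then $q_{e_1-e_2}(U)$ is bounded. By Sturm's comparison theorem so is $n(u_1-u_2)$, unless $u_1\equiv u_2$. This proves Assertion (1). In the rest of this section $\beta=-1$.

\subsection{A gradient estimate and a Liouville-type lemma}
\begin{lemma}\label{l:gradient}
There is a constant $A=A(\Omega)$ such that for every solution of Problem (\ref{e:main}), the function $\rho=|U|$ satisfies
\[
\rho'^2\leq A\Big(H+\frac{\rho^2}{r^2}\Big)\quad\mbox{at all }r\in(R_0,R_1)\mbox{ with }\rho(r)>0.
\]
\end{lemma}
\begin{proof}
We have $\frac12\Delta\rho^2=|U'|^2+\rho^2-4F=3|U'|^2-\rho^2-4H$. Since $|U'|\geq|\rho'|$,
\begin{equation}\label{e:rho}
\rho\rho''\geq2\rho'^2-\frac{n-1}{r}\rho\rho'-\rho^2-4H.
\end{equation}
Let $A\geq16$ be large, and suppose that the inequality
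\begin{equation}\label{e:bad}
\rho'(r)^2>A\Big(H(r_*)+\frac{\rho(r)^2}{r_*^2}\Big)
\end{equation}
holds at a point $r=r_*$ with $\rho(r_*)>0$. Recall that $H\geq0$. Move from $r_*$ in the direction in which $\rho$ increases, as long as (\ref{e:bad}) holds and $|r-r_*|\leq r_*/2$. The boundary of $\Omega$ is not reached, because $\rho=0$ there.

If we move to the right, then $H(r)\leq H(r_*)$. If we move to the left, then $\Pi(r_*)\leq r_*^nH(r_*)$, and (\ref{e:HP}) gives $\Pi(r)\leq\Pi(r_*)+\frac14r_*^n\rho(r)^2$. In both cases
\[
H(r)\leq C\Big(H(r_*)+\rho^2+\frac{\rho|\rho'|}{r_*}\Big).
\]
Insert this in (\ref{e:rho}), and use (\ref{e:bad}) and $r_*\leq R_1$. We get $\rho\rho''\geq(2-CA^{-1/2})\rho'^2\geq\frac32\rho'^2$ if $A$ is large. This says that $\rho^{-1/2}$ is concave. Hence $|\rho'|\rho^{-3/2}$ does not decrease along the motion, and neither do $|\rho'|$ and $|\rho'|/\rho$. So (\ref{e:bad}) persists up to the distance $r_*/2$. But by concavity, the positive function $\rho^{-1/2}$ must vanish within the distance $2\rho(r_*)/|\rho'(r_*)|<2r_*A^{-1/2}\leq r_*/2$. This is a contradiction.
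\end{proof}

\begin{lemma}\label{l:liouville}
Let $\bar n\in\{1,2,3\}$ and $t_0>0$, and let $W$ solve
\begin{equation}\label{e:limit}
W''+\frac{\bar n-1}{t}W'+\nabla F(W)=0
\end{equation}
on $[t_0,\infty)$. Assume that all $w_j\geq0$, that $w_k\leq\min\{w_1,w_2\}$ for $k\geq3$, and that
\begin{equation}\label{e:large}
t|W(t)|+t^2|W'(t)|\to\infty\quad\mbox{as }t\to\infty.
\end{equation}
Then $w_1\equiv w_2$, $tw_1(t)\to\infty$, and $tw_k(t)$ is bounded for $k\geq3$.
\end{lemma}
\begin{proof}
Here $\Delta$ is the radial Laplacian in dimension $\bar n$. Put $s=w_1+w_2$, $y=w_1-w_2$ and $\sigma=\sum_{k\geq3}w_k^2$. As $\beta=-1$,
\[
\Delta s=(\sigma-y^2)s,\qquad\Delta y=(\sigma-s^2)y,\qquad\Delta w_k\geq\tfrac14s^2w_k\geq w_k^3\quad(k\geq3).
\]
Since $W\not\equiv0$, we have $s>0$ on $(t_0,\infty)$. Also $|y|\leq s$ and $|W|\leq Cs$.

\smallskip
\noindent{\bf Step 1. The sizes of $s$ and $\sigma$.}
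The Keller--Osserman estimate \cite{Keller,Osserman} states that a non-negative function with $\Delta w\geq w^3$ in a ball of radius $\ell$ is at most $C/\ell$ at the centre. Hence $w_k\leq C/t$ for $k\geq3$. The function $z=ts'/s$ then satisfies
\[
tz'=(2-\bar n)z-z^2+t^2(\sigma-y^2)\leq C-\tfrac12z^2.
\]
So $z$ is bounded from above for large $t$. It is also bounded from below, since otherwise it would reach $-\infty$ at a finite $t$. It follows that $t^{-C}\leq s\leq t^C$ for large $t$, and that $s\leq Cs(t)$ on $[t,2t]$.

If $t_is(t_i)$ were bounded for some $t_i\to\infty$, the solutions $t_iW(t_i\,\cdot)$ of (\ref{e:limit}) would be bounded on $[1,2]$. So would their derivatives, which contradicts (\ref{e:large}). Thus $ts\to\infty$. For any $\gamma>0$ we now have $\Delta t^{-\gamma}\leq\frac14s^2t^{-\gamma}$ for large $t$, and comparison gives $w_k=O(t^{-\gamma})$. So $\sigma$ decays faster than any power of $t$.

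\smallskip
\noindent{\bf Step 2. An almost conserved quantity.}
Suppose that $y\not\equiv0$. We use the classical adiabatic invariant of an oscillator with frequency $s$. Put
\[
J=t^{\bar n-1}\Big(\frac{y'^2}{s}+sy^2\Big)>0,\qquad Y=t^{\bar n-1}yy',\qquad h=\frac{\bar n-1+z}{ts}.
\]
Then $|Y|\leq J/2$ and $h\to0$. Direct computation gives
\begin{align}
Y'&=t^{\bar n-1}(y'^2-s^2y^2+\sigma y^2),\label{e:Y}\\
(J+hY)'&=h'Y+\frac{2\sigma}{s}Y+h\sigma t^{\bar n-1}y^2,\label{e:J}\\
sh'&=\sigma-y^2-\frac{2z^2+2(\bar n-1)z+\bar n-1}{t^2}.\label{e:h}
\end{align}
The numerator in (\ref{e:h}) is non-negative because $1\leq\bar n\leq3$. So $h'\leq\sigma/s$. The right-hand side is integrable at infinity and $h$ is bounded there, so $|h'|$ is integrable too. By (\ref{e:J}), $|(\log(J+hY))'|\leq C(|h'|+\sigma/s)$ for large $t$. Therefore $J$ converges to a limit $J_\infty\in(0,\infty)$.

\smallskip
\noindent{\bf Step 3. Conclusion.}
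From (\ref{e:Y}) and the equation for $s$,
\[
\Big(t^{\bar n-1}s'-\frac{Y}{2s}\Big)'=-\frac J2+\frac{Yz}{2ts}+t^{\bar n-1}\sigma\Big(s-\frac{y^2}{2s}\Big)\longrightarrow-\frac{J_\infty}{2}.
\]
Since $Y/s=o(t)$, we get $t^{\bar n-2}s'\to-J_\infty/2$. As $\bar n\leq3$, this forces $s\to-\infty$, which is impossible. Hence $y\equiv0$.
\end{proof}

\subsection{The blow-up analysis}
Let $U_m$ be any sequence of non-trivial solutions that satisfy (\ref{e:others}) and $n(u_{m,1}-u_{m,2})\to\infty$. It suffices to prove Assertions (2) and (3) for large $m$. For $r\in[R_0,R_1]$ put
\[
\lambda_m(r)=|U_m(r)|+|U_m'(r)|^{1/2},\qquad \xi_{m,j}(r)=\Big(\frac{u_{m,j}(r)}{\lambda_m(r)},\frac{u_{m,j}'(r)}{\lambda_m(r)^2}\Big)\in\R^2.
\]

\begin{claim}\label{c:lambda}
$\lambda_m\to\infty$ uniformly on $[R_0,R_1]$.
\end{claim}
\begin{proof}
Since $H_m(R_1)\leq H_m(r)\leq C\lambda_m(r)^4$, it is enough to show that $H_m(R_1)\to\infty$. Suppose that $H_m(R_1)=\frac12|U_m'(R_1)|^2$ is bounded along a subsequence. Fix $r_*>R_0$, and let
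\[
G_m(r)=1+|U_m(r)|^2+\int_r^{R_1}|U_m|^2.
\]
Integrating $\Pi'$ from $r$ to $R_1$ gives $H_m\leq C(G_m+|U_m\cdot U_m'|)$ on $[r_*,R_1]$. With Lemma \ref{l:gradient} and Young's inequality, this yields $(|U_m|')^2\leq CG_m$ wherever $U_m\neq0$. Hence $|G_m'|\leq CG_m$. As $G_m(R_1)=1$, the sequence $U_m$ is bounded on $[r_*,R_1]$. By Lemma \ref{l:compact} it is bounded in $L^\infty(\Omega)$. Sturm's theorem then bounds $n(u_{m,1}-u_{m,2})$, a contradiction.
\end{proof}

\begin{claim}\label{c:limit}
Let $r_m\in[R_0,R_1]$, and suppose that $\xi_{m,j}(r_m)\to\xi_j$ for all $j$ along a subsequence. Then $\xi_1=\pm\xi_2$, $\xi_1\neq0$, and $\xi_1\neq\pm\xi_k$ for $k\geq3$.
\end{claim}
\begin{proof}
Write $\lambda_m=\lambda_m(r_m)$. We pass to subsequences freely. We first construct a solution $W$ of (\ref{e:limit}) on $[0,\infty)$ which satisfies (\ref{e:large}). Its energy is denoted by $E=\frac12|W'|^2+F(W)$.

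\smallskip
\noindent{\bf Case 1: $\lambda_mr_m\to\infty$.}
Let $W_m(t)=\lambda_m^{-1}U_m(r_m\pm t/\lambda_m)$ for $t\geq0$, where the sign points to the farther end of $[R_0,R_1]$. The initial data converge. So $W_m$ converges in $C^1_{\rm loc}$ to a solution $W$ of (\ref{e:limit}) with $\bar n=1$, on the maximal interval of existence of $W$. Put $t_*=0$. Then
\begin{equation}\label{e:normal}
|W(t_*)|+|W'(t_*)|^{1/2}=1.
\end{equation}
The energy $E$ is a non-negative constant, and Lemma \ref{l:gradient} gives $(|W|')^2\leq AE$ where $W\neq0$. Hence $W$ exists on $[0,\infty)$. If (\ref{e:large}) failed, $W$ and $W'$ would tend to zero along a sequence. Then $E=0$, so $|W|$ would be constant and hence zero. This contradicts (\ref{e:normal}).

\smallskip
\noindent{\bf Case 2: $t_m=\lambda_mr_m\to t_*<\infty$.}
Now $\Omega$ is a ball and $r_m\to0$. Let $W_m(t)=\lambda_m^{-1}U_m(t/\lambda_m)$. We check that $W_m(0)$ is bounded. This is clear if $r_m=0$. Otherwise $V_m(x)=\lambda_m^{-1}U_m(r_mx)$ solves
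\[
-\Delta V_m+r_m^2V_m=t_m^2\nabla F(V_m)\ \mbox{ in }B_1,\qquad|V_m|\leq1\ \mbox{ on }\partial B_1.
\]
Since $\Pi_m(r_m)\leq C\lambda_m^2r_m^{n-2}$, (\ref{e:HP}) gives $|\nabla V_m|_2^2\leq C+Cr_m^2|V_m|_2^2$. By Poincar\'e's inequality $V_m$ is bounded in $H^1(B_1)$. As in Lemma \ref{l:compact}, it is then bounded in $L^\infty(B_1)$, and so is $W_m(0)=V_m(0)$.

Thus $W_m$ converges in $C^1_{\rm loc}$ to a solution $W$ of (\ref{e:limit}) with $\bar n=n$ and $W'(0)=0$, on the maximal interval of existence of $W$. Lemma \ref{l:gradient} gives $(|W|')^2\leq A(E(0)+|W|^2/t^2)$. Hence $W$ exists on $[0,\infty)$, and (\ref{e:normal}) holds. The Pohozaev identity for $W$ reads
\[
t^nE+\frac n4t^{n-1}W\cdot W'=\frac{4-n}{4}\int_0^t\tau^{n-1}|W'|^2\,d\tau.
\]
If (\ref{e:large}) failed, the left-hand side would be $O(t^{n-4})$ along a sequence $t\to\infty$. Then $W$ would be constant and hence zero, which again contradicts (\ref{e:normal}).

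\smallskip
In both cases we may assume that the zeros of the functions $\alpha\cdot W_m$, $\alpha\neq e_1\pm e_2$, converge in $[0,\infty]$. Take $t_0>0$ larger than all the finite limits. On any compact subinterval of $[t_0,\infty)$ these functions have no zeros for large $m$. We may also assume that their signs there do not depend on $m$.

We now use Remark \ref{r:order}. Suppose that a single component exceeds all the others in modulus. Then Lemma \ref{l:local}, with $\ell=t/(2\lambda_m)$, gives $t|W(t)|+t^2|W'(t)|\leq C$ for $t>2t_0$. This contradicts (\ref{e:large}). So the other alternative holds, and after changing the signs of some components $W$ satisfies the assumptions of Lemma \ref{l:liouville}.

It follows that one of $w_1\pm w_2$ vanishes identically, while $w_1$ and $w_1\pm w_k$, $k\geq3$, do not. Each of these functions solves a linear equation like (\ref{e:linear}) on $[0,\infty)$. So the first has a double zero at $t_*$ and the others do not. Finally, $\xi_j=(w_j(t_*),\pm w_j'(t_*))$ with a sign that is independent of $j$.
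\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nonexistence}, Assertions (2) and (3)]
The vectors $\xi_{m,j}(r)$ are uniformly bounded. By Claim \ref{c:limit}, for large $m$ the continuous function $\xi_{m,1}\cdot\xi_{m,2}$ has no zero in $[R_0,R_1]$. Let $\varsigma_m\in\{1,-1\}$ be its sign. For $\theta\in[0,1]$ and $f\in\{0\}\cup\{\pm u_{m,k}:k\geq3\}$, consider
\[
g_\theta=(1-\theta)u_{m,1}+\theta\varsigma_mu_{m,2}-f.
\]
For large $m$, none of these functions has a double zero in $[R_0,R_1]$. Otherwise we apply Claim \ref{c:limit} at a sequence of double zeros, with $\varsigma_m=\varsigma$ constant. Since $\varsigma\,\xi_1\cdot\xi_2\geq0$, we get $\varsigma\xi_2=\xi_1$. The double zeros then give $\xi_1=0$ or $\xi_1=\pm\xi_k$, which the claim excludes.

All $g_\theta$ vanish on $\partial\Omega$, and $g_\theta'(0)=0$ if $\Omega$ is a ball. Therefore $n(g_\theta)$ is independent of $\theta$. Taking $f=0$ and $\theta=0,\frac12,1$, we obtain
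\[
n(u_{m,1})=n(u_{m,1}+\varsigma_mu_{m,2})=n(u_{m,2}).
\]
These numbers are at most $L$, so $\varsigma_m=1$ for large $m$. This is Assertion (2). Taking $f=\pm u_{m,k}$ and $\theta=0,1$, we obtain Assertion (3).
\end{proof}

\appendix
\section{Proof of (\ref{e:identity})}
Fix an admissible $\mu$ and a point $x\in\Gamma_\mu$. For $i<j$ write $m_{ij}=\mu_{e_i-e_j}$. The sign of $x_i-x_j$ is $(-1)^{m_{ij}}$, and $x_i-x_j=\sum_{i\leq l<j}(x_l-x_{l+1})$. Hence:
\begin{equation}\label{e:parity}
\mbox{if all $m_{l,l+1}$ with $i\leq l<j$ have the same parity, then $m_{ij}$ has this parity.}
\end{equation}

Let $X\subset\{1,\dots,N\}$ be an interval, and let $X'$ be $X$ without its largest element. For an integer $t$ put
\[
f_t(X)=\sum_M\prod_{l\in X'}(-1)^{M_l-t}.
\]
The sum runs over the finitely many families $M=(M_l)_{l\in X'}$ of integers $M_l\geq t$ such that $m_{ij}-\min_{i\leq l<j}M_l\in\{0,1\}$ for all $i<j$ in $X$. The next lemma uses the inclusion--exclusion argument behind Solomon's identity for reflection groups \cite{Solomon}.

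\begin{lemma}\label{l:typeA}
We have $f_t(X)=1$ if $m_{ij}=t$ for all $i<j$ in $X$, and $f_t(X)=0$ otherwise.
\end{lemma}
\begin{proof}
This is clear if $X$ has one element, and also if $t$ is larger than all the $m_{ij}$. We use downward induction on $t$. Sort the families $M$ by the set $I=\{l\in X':M_l>t\}$. Cutting $X$ between $l$ and $l+1$ for each $l\in X'\setminus I$ splits it into pieces $Y$. The families with a given $I$ contribute
\[
(-1)^{|I|}\prod_Yf_{t+1}(Y)
\]
if $m_{ij}\in\{t,t+1\}$ whenever $i$ and $j$ lie in different pieces. Otherwise they contribute nothing. By the induction hypothesis, the product is $1$ if $m_{ij}=t+1$ inside every piece, and it is $0$ if not.

So $f_t(X)=0$ unless all $m_{ij}$ with $i<j$ in $X$ lie in $\{t,t+1\}$. In that case, (\ref{e:parity}) shows that $I$ contributes exactly when $I\subset I_0=\{l\in X':m_{l,l+1}=t+1\}$. Thus $f_t(X)=\sum_{I\subset I_0}(-1)^{|I|}$, which is $1$ if $I_0=\emptyset$ and $0$ otherwise. By (\ref{e:parity}) again, $I_0=\emptyset$ means that all these $m_{ij}$ equal $t$.
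\end{proof}

\begin{proof}[Proof of (\ref{e:identity})]
The non-zero terms correspond to the nested vectors $\nu\prec\mu$ with $k\leq N$ components. Extend the numbers $P_1,\dots,P_k$ of such a vector by $P_j=-1$ for $j>k$.

We first fix $P$ and sum over the numbers $K_l$. This sum factors over the level sets $X$ of $j\mapsto P_j$. A level set with value $p\geq0$ gives the factor $f_{p+1}(X)$, as one sees by setting $M_l=p+K_l$. By Lemma \ref{l:typeA}, this factor imposes the condition $m_{ij}=p+1$ in $X$. On the level set with value $p=-1$, the same condition is part of the definition of $\nu\prec\mu$. Therefore the left-hand side of (\ref{e:identity}) equals
\begin{equation}\label{e:Q}
\sum_{P\in\mathcal Q}\ \prod_{j=1}^N(-1)^{P_j+1},
\end{equation}
where $\mathcal Q$ is the set of all $P\in\mathbb Z^N$ such that
\begin{itemize}
\item[(a)] for every $i$, $\mu_\alpha-P_i\in\{0,1\}$ for $\alpha=e_i$ and for all $\alpha=e_i\pm e_j$ with $j>i$;
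\item[(b)] for all $i<j$, either $P_i>P_j$ or $P_i=P_j=m_{ij}-1$.
\end{itemize}
Here we used that $\mu\geq0$, so that (a) implies $P_i\geq-1$, and reduces to $\mu_\alpha=0$ when $P_i=-1$.

We may assume that $\mathcal Q\neq\emptyset$. Let $i$ be the index for which $|x_i|$ is largest, and let $c=\mu_{e_i}$. For $j>i$ the numbers $x_i\pm x_j$ have the sign of $x_i$, so $\mu_{e_i\pm e_j}$ has the parity of $c$. By (a), it equals $c$. Condition (a) for the index $i$ thus says only that $P_i\in\{c-1,c\}$. For $h<i$ the number $x_h-x_i$ has the sign of $-x_i$, so $m_{hi}$ has the parity of $c+1$.

Fix the entries $P_j$, $j\neq i$, subject to (a). We check that (b) does not depend on the choice of $P_i\in\{c-1,c\}$.
\begin{itemize}
\item Let $j>i$. Since $m_{ij}=c$, condition (b) for the pair $(i,j)$ reads $P_j\leq c-1$ for both choices.
\item Let $h<i$. If $P_i=c-1$, the equality $P_i=m_{hi}-1$ is excluded by parity. If $P_i=P_h=c$, then (a) and parity force $m_{hi}=c+1$, so (b) holds. Hence condition (b) for the pair $(h,i)$ reads $P_h\geq c$ for both choices.
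\end{itemize}
Switching $P_i$ between $c-1$ and $c$ is therefore an involution of $\mathcal Q$. It reverses the sign of each term in (\ref{e:Q}), so the sum is zero.
\end{proof}

\end{sloppypar}
\end{document}
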